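\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\SB}{\mathrm{SB}}
\newcommand{\PP}{\mathrm{PP}}

\title{How inefficient can repeated bilateral trade be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the second best in repeated bilateral trade. Values and costs follow independent, stochastically monotone Markov chains, past reports are public, either agent may leave in any period, and the budget must balance ex post or in expectation after every history. In one-shot trade the second best is always at least half of the first best. The paper makes four contributions. First, it shows that repeated trade has no constant guarantee. With $M$ cost types the worst-case fraction lies between $1/M$ and $1/(M-4)$, and the optimal dynamic mechanism can be essentially no better than a fixed posted price. Second, no constant guarantee exists at any positive discount factor. Third, the value of a committed intermediary is unbounded: in the same environments, ex ante budget balance permits full efficiency. Fourth, the cost of transparency is unbounded: in the same environments, a game in which the seller only accepts or rejects a price is almost efficient, with a balanced budget and observable transfers.
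\end{abstract}

\section{Introduction}

When efficient trade is out of reach, how much of the gains from trade can still be realized? For a single transaction the answer is now known. \citet{MS83} showed that some surplus must be lost, and \citet{LQRW26}, following \citet{DMSW22}, showed that the loss is never more than half. This paper asks the question for a buyer and a seller who trade repeatedly. It finds that the loss can be nearly total.

Why might one expect the opposite? The main lesson of the literature is that repetition helps, because future surplus can pay for today's information rents. \citet{Lamba22} determines exactly when it helps enough to restore efficiency under budget balance and participation in every period. He leaves the second best open, pointing to the global incentive constraints that bind with Markov types. One might hope that the static guarantee at least survives.

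I work in his model. The buyer's value and the seller's cost follow independent Markov chains with full support that satisfy first-order stochastic dominance. Reports become public at the end of each period. Each agent may leave after learning the current type. The budget balances ex post or, equivalently, an intermediary expects not to lose money after any history.

The first and main contribution is the worst case of the second best, determined up to lower-order terms. With $M$ cost types, a fixed posted price trivially earns a fraction $1/M$ of the first best. I construct environments in which no mechanism earns appreciably more than $1/(M-4)$. In them, Bayesian incentives, history dependence and unrestricted transfers add almost nothing to a posted price.

The argument rests on an option that static agents do not have: choosing when to speak. A buyer who knows that his value is about to be drawn can keep quiet until he sees it. A buyer who already knows his value can claim that the draw is still to come. Over a long relationship these two options force the mechanism to give nearly the same rent, value by value, whether or not the buyer announced the draw. But the announcement changes what the seller can gain by misreporting, and the mechanism cannot pay her rent as well as his. The argument uses only a few explicit deviations, so it does not require knowing which constraints bind.

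The second contribution concerns patience. At every discount factor in $(0,1)$, the worst-case fraction over all environments is zero. At a discount factor of zero it is one half.

The third contribution is a foundation for intermediation. In my environments, an intermediary who needs to break even only ex ante implements the first best with a repeated VCG mechanism. One who quits whenever its expected future loss exceeds a given multiple of the entire first-best surplus does essentially no better than a posted price.

The fourth contribution concerns information. The bound applies to any protocol whose equilibrium survives the leak of past types. Without that requirement, a simple price-setting game is almost efficient in the same environments. The public mechanism, which is the usual benchmark, can therefore fall short by an arbitrarily large factor.\\

{\bf Related Literature.} \citet{AM07}, \citet{AS13}, \citet{ST15} and \citet{Lamba22} study when efficiency can be attained or approached in dynamic problems. \citet{ST15} also discuss second-best mechanisms, and \citet{BL19} document the limits of the first-order approach with Markov types. To my knowledge, the worst case of the dynamic second best under the present constraints has not been determined before. On the static side, \citet{BCWWX26} extend the guarantee of one half to multidimensional markets. The failure here is thus due to the arrival of information over time, and not merely to the presence of many goods.

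Earlier foundations for posted prices assume dominant-strategy or ex post incentive compatibility: see \citet{HR87} and, for repeated trade, \citet{AM07}. That posted prices guarantee no constant fraction of the gains from trade is shown by \citet{BD21}, and \citet{BNS26} extend this to dominant-strategy mechanisms that may burn money. I borrow from this literature the device of many narrow, well separated trading windows. My incentive constraints are Bayesian, and in a static model with independent types such constraints always permit one half.

Several other ingredients have precedents. Taking an advance payment and leaving is the deviation stressed by \citet{LT88}, and \citet{KS15} show how withdrawal rights can undo sequential screening. Private timing of learning or arrival is studied by \citet{AAD15} and \citet{Garrett17}. \citet{Garrett23} shows that uncertain arrival can rule out exact efficiency in repeated trade. That disclosure tightens incentive constraints goes back to \citet{Myerson86}.

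\section{Model}

A buyer and a seller can trade one unit of a non-durable good in each period $t=1,2,\dots$. The buyer's value $v_t$ and the seller's cost $c_t$ are private. They lie in disjoint finite sets $\mathcal V,\mathcal C\subset\mathbb R_+$ of sizes $N$ and $M$, and follow independent time-homogeneous Markov chains with transitions $f(\cdot|\cdot)$ and $g(\cdot|\cdot)$. Priors and transitions have full support. A higher current type makes the next type higher in the sense of first-order stochastic dominance. The common discount factor is $\delta\in(0,1)$, and all payoffs are multiplied by $1-\delta$. I call these primitives an \emph{environment} $\Gamma$, and assume that some value exceeds some cost.

A history $h$ lists the reports of all previous periods and is observed by both agents. A \emph{public mechanism} specifies, for each history and each pair of current reports, a probability of trade $p(v,c|h)$, a payment $x_B(v,c|h)$ by the buyer and a payment $x_S(v,c|h)$ to the seller. Transfers are bounded, with a bound that may depend on the mechanism. Flow payoffs are $vp-x_B$ and $x_S-cp$.

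Write $f(v|h)$ and $g(c|h)$ for the distributions of current types after $h$, and $p(v|h)$ and $p(c|h)$ for the probability of trade averaged over the other agent's current type. Under truthful reporting, let $U_B(v|h)$ and $U_S(c|h)$ be the agents' continuation utilities, and $W(h)$ the expected continuation surplus. Let $\FB(h)$ be the value of $W(h)$ when trade occurs exactly if $v_t>c_t$. The argument $h$ is dropped at the null history.

\section{The institutional framework}

As in \citet{Lamba22}, I describe a mechanism by the pair $\langle p,U\rangle$.

\subsection{Incentive compatibility and individual rationality}

No type should gain from a single misreport. For all histories and types,
\begin{align}
U_B(v|h)-U_B(v'|h)&\ge(1-\delta)(v-v')p(v'|h)+\delta\sum_{c,u}g(c|h)\big[f(u|v)-f(u|v')\big]U_B(u|h,v',c),\label{ICB}\\
U_S(c|h)-U_S(c'|h)&\ge(1-\delta)(c'-c)p(c'|h)+\delta\sum_{v,u}f(v|h)\big[g(u|c)-g(u|c')\big]U_S(u|h,v,c').\label{ICS}
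\end{align}
No type should prefer to leave:
\begin{equation}\label{IR}
U_B(v|h)\ge0,\qquad U_S(c|h)\ge0.
\end{equation}

\subsection{Budget balance}

The intermediary's expected continuation profit is
\[
\Pi(h)=W(h)-\sum_v f(v|h)U_B(v|h)-\sum_c g(c|h)U_S(c|h).
\]
Budget balance holds \emph{ex ante} if $\Pi\ge0$ at the null history, at the \emph{interim} stage if $\Pi(h)\ge0$ for all $h$, and \emph{ex post} if $x_B=x_S$ always. Ex post balance implies interim balance. Under \eqref{ICB}--\eqref{IR} the two implement the same allocations \citep[Proposition 1]{Lamba22}. I also allow the intermediary a tolerance $K\ge0$ for losses:
\begin{equation}\label{BB}
\Pi(h)\ge-K\cdot\FB\qquad\text{for all }h.
\end{equation}
By full support, \eqref{IR} and \eqref{BB} make $U$ bounded. So every pair satisfying \eqref{ICB}--\eqref{BB} is generated by bounded transfers.

\subsection{Objective}

\begin{definition}
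$\SB_K$ is the supremum of $W$ over pairs $\langle p,U\rangle$ satisfying \eqref{ICB}--\eqref{BB}. The \emph{second best} is $\SB=\SB_0$.
\end{definition}

A \emph{posted price} $x$ prescribes trade at the price $x$ in every period in which $c_t\le x<v_t$, and no transfer otherwise. It satisfies all the constraints with ex post balance. Let $\PP$ be the surplus of the best posted price.

\section{The second best: a worst-case characterization}

\begin{theorem}\label{main}
Let $M\ge5$.
\begin{itemize}
\item[(i)] In every environment with $M$ cost types, $\SB\ge\PP\ge\FB/M$.
\item[(ii)] For every $\theta>0$ and $K\ge0$, there is an environment with $M$ cost types and $2M-4$ value types in which
\[
\SB_K\le(1+\theta)\,\PP\qquad\text{and}\qquad\SB_K\le\frac{1+\theta}{M-4}\,\FB.
\]
\end{itemize}
\end{theorem}

Part (i) is immediate. The posted price $c\in\mathcal C$ collects all the first-best surplus of the periods in which $c_t=c$, and one of the $M$ costs accounts for at least $\FB/M$. Part (ii) uses the following construction. Put $n=M-4$, and fix a large integer $k\ge4$ and then a small $\e>0$. Constants in $O(\cdot)$ depend only on $n$ and $k$.\\

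\noindent\fbox{Constructing the environment $\Gamma(n,k,\e)$}\\

\textbf{Step 1: types.} Let $\delta=1-\e^3$ and $\eta=\e^{30}$. The \emph{active} costs are $c_0=1$ and $c_j=1+k^j$ for $j=1,\dots,n$. The \emph{active} values are
\[
m_j=c_j+1/k,\qquad y_j=c_j+1,\qquad j=1,\dots,n.
\]
I call $\{c_j,m_j,y_j\}$ \emph{window} $j$. The buyer has four inactive types $o<d<z_1<z_2$ in $[0,\eta]$. He is out ($o$), dormant ($d$), or has a lead at an early or late stage ($z_1,z_2$). The seller has three inactive types $\hat z<\hat d<\hat o$ in $[\eta^{-3},\eta^{-3}+\eta]$. She has a prototype ($\hat z$), is dormant ($\hat d$), or is out ($\hat o$). Gains from trade exist only when both agents are active.

\textbf{Step 2: three distributions on $\{1,\dots,n\}$.} Let $\chi_j$ be proportional to $k^{(n+3)j}$ and $\psi_j$ to $1/\chi_j$, so that $\mu=\psi_j\chi_j$ does not depend on $j$. Let $R=y_1-c_0$ and
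\[
\Phi_j=\frac{R}{y_j-c_0}\quad(j\le n),\qquad\Phi_{n+1}=0,\qquad\varphi_j=\Phi_j-\Phi_{j+1}.
\]
A monopolist with cost $c_0$, facing the value $y_j$ with probability $\varphi_j$, earns $R$ at each price $y_j$. Since $\sum_{i<j}\chi_i\le2k^{-n-3}\chi_j$ and $\Phi_{j+1}\le2\Phi_j/k$,
\begin{equation}\label{sep}
(y_n-c_0)\sum_{1\le i<j}\chi_i\le\frac{\chi_j}{k^2},\qquad\varphi_j(c_j-c_0)\ge\Big(1-\frac3k\Big)R.
\end{equation}

\textbf{Step 3: transitions.} In each period each agent receives at most one shock, independently across agents and periods. Types not mentioned in a row stay where they are.

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Agent&Shock&Probability&Effect\\\hline
Buyer&lapse&$\e$&$d,z_1,z_2\mapsto o$\\
&order&$\e^{12}$&draw $j\sim\psi$; $v\mapsto\max\{v,m_j\}$ for $v\ne o$\\
&progress&$\e^4$&draw $j\sim\varphi$; $z_1\mapsto z_2$; $v\mapsto\max\{v,y_j\}$ for $v\ge z_2$\\
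&tremble&$\eta$&new type uniform on $\mathcal V$\\
&none&remainder&$z_1,z_2\mapsto d$\\\hline
Seller&lapse&$\e^2$&$\hat z,\hat d\mapsto\hat o$\\
&innovation&$\e^8$&draw $j\sim\chi$; $c\mapsto\min\{c,c_j\}$ for $c\ne\hat o$\\
&breakthrough&$\e^4$&$c\mapsto c_0$ for $c\le\hat z$\\
&tremble&$\eta$&new type uniform on $\mathcal C$\\
&none&remainder&$\hat z\mapsto\hat d$\\\hline
\end{tabular}
\end{center}

First-period types are drawn as successors of $d$ and $\hat d$. Every realized shock is a nondecreasing map of the type, which gives stochastic dominance. Trembles give full support.\hfill$\square$\\

Almost all of the surplus arises in one way. The dormant buyer receives an order $m_j$, the dormant seller later obtains the cost $c_j$ in the same window, and they trade for a long time. Each window contributes about
\[
S=\e^{17}\mu/k.
\]
The types $z_1,z_2,y_j,\hat z$ and $c_0$ contribute a vanishing share. They matter through their incentives.

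Let $h_t$ be the history in which $(d,\hat d)$ was reported in periods $1,\dots,t-1$. Let $h_t'=(h_t,z_1,\hat d)$ and $h_t''=(h_t',z_2,\hat d)$, the histories in which the buyer then announces a lead. For an active report $v$ made in period $\tau$ after a history $h$, define
\[
Q_j(v|h)=\E\Big[(1-\delta)\sum_{s\ge0}\delta^s\,p_{\tau+s}\,\mathbf 1\{c_{\tau+s}=c_j\}\,\Big|\,h,v\Big],\qquad j=0,\dots,n.
\]
The \emph{service rates} of window $j\ge1$, without and with advance notice, are
\[
q_t(j)=\frac{Q_j(m_j|h_t)}{\e^6\chi_j},\qquad r_t(j)=\frac{Q_j(y_j|h_t'')}{\e^6\chi_j}.
\]
Both are at most $1+O(\e)$, and both are close to one under efficient trade. Finally let $w_t=\e\,\delta^{t-1}\Pr(h_t)$. These weights decrease, start at $w_1=\e$, and sum to at most one.

\begin{lemma}\label{account}
The posted price $c_j$ yields surplus at least $S(1-O(\e))$ for each $j\ge1$, and
\[
nS\big(1-O(\e)\big)\le\FB\le nS\big(1+1/k+O(\e)\big).
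\]
Every allocation rule satisfies
\[
W\le S\Big[\sum_t w_t\sum_{j=1}^n q_t(j)+\frac nk+O(\e)\Big].
\]
\end{lemma}

In particular $\FB=O(\e^{17})$, so \eqref{BB} implies $\Pi(h)\ge-\e^{16}$ once $\e$ is small. The next two lemmas apply to every pair satisfying this inequality and \eqref{ICB}--\eqref{IR}. The first says that a window served without notice must also be served after notice.

\begin{lemma}\label{notice}
For every $j\ge1$, \quad$\displaystyle\Big(1-\frac1k\Big)\sum_t w_tq_t(j)\le\sum_t w_tr_t(j)+\frac1{k^2}+O(\e)$.
\end{lemma}

Serving $m_j$ leaves a rent to $y_j$. A buyer with a lead can keep quiet, so his rents after announcing it are, \emph{on average over values}, at least those of an unannounced arrival two periods later. An informed buyer can feign a lead, so these rents are, \emph{for each value}, at most those of an unannounced arrival today. Rents are bounded and cannot keep falling. At most dates, therefore, the two schedules nearly coincide value by value. The rent of $y_j$ can be delivered only through trade in window $j$.

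The second says that, after notice, the service rates add up to about one at most.

\begin{lemma}\label{one}
For every $t$, \quad$\displaystyle\Big(1-\frac3k\Big)\sum_{j=1}^n r_t(j)\le1+O(\e)$.
\end{lemma}

Once a lead is announced, a seller heading for the cost $c_0$ can keep quiet, observe the buyer's report $y_j$, and pose as $c_j$. Conditional on both becoming active, this earns her about $R$ for each window served. If she reveals her prototype instead, the budget allows her only the monopoly profit $R$, because the rest of the surplus is the buyer's information rent. The difference cannot be paid in advance, since a dormant seller would collect it and leave.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The three lemmas give $\SB_K\le S(\Delta_k+O(\e))$, where
\[
\Delta_k=\frac{1}{1-1/k}\Big(\frac1{1-3/k}+\frac n{k^2}\Big)+\frac nk
\]
tends to one as $k\to\infty$. Lemma \ref{account} also gives $\PP\ge S(1-O(\e))$ and $\FB\ge nS(1-O(\e))$. Choose $k$ large and then $\e$ small. There are $n+4$ costs and $2n+4$ values.
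\end{proof}

\subsection{Comparative statics}

The agents in $\Gamma(n,k,\e)$ are very patient. Patience is not needed if the type spaces may be larger.

\begin{theorem}\label{delta}
For every $\delta\in(0,1)$, the infimum of $\SB/\FB$ over environments with discount factor $\delta$ is zero.
\end{theorem}

The proof rescales values and costs over time so as to offset the change in discounting. Theorem \ref{delta} is consistent with Corollary 2 of \citet{Lamba22}, by which any fixed process admits efficient trade when $\delta$ is close enough to one. It shows that no level of patience gives even an approximate guarantee that is uniform over processes.

\section{Implementation with a committed intermediary}

Is the surplus in $\Gamma(n,k,\e)$ simply too small to cover the information rents? It is not.

\begin{proposition}\label{exante}
For $\e$ small, the efficient allocation in $\Gamma(n,k,\e)$ is implemented by an incentive compatible and individually rational public mechanism with ex ante budget balance.
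\end{proposition}

The mechanism is the repeated VCG mechanism for discrete types. It makes a profit on ordinary trades and large losses after rare histories. With Theorem \ref{main}, this shows that the worst-case ratio between the optima under ex ante and interim balance lies between $M-4$ and $M$. A bounded tolerance for losses is no substitute for commitment, since Theorem \ref{main} allows any $K$. The stakes at the critical histories are far larger than the ex ante surplus.

\section{Information in dynamic mechanisms}

\subsection{Robustness to leaks}

Theorem \ref{main} reaches beyond direct mechanisms. Consider any \emph{protocol} in which the agents exchange private messages with a mediator, who may randomize and who determines trade and bounded transfers. In each period the buyer pays at least what the seller receives. Either agent may quit after learning the current type, which ends all trade and transfers. Call a strategy profile \emph{leak-proof} if neither agent could gain from any deviation, even one that conditions on the other's types in \emph{earlier} periods. Nothing is required about observing the other's current type.

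\begin{corollary}\label{leak}
The surplus of any leak-proof profile of any protocol is at most $\SB$. Hence the upper bounds in Theorems \ref{main} and \ref{delta} apply to it.
\end{corollary}

In the worst case, then, robustness to information about the past is about as costly as dominant strategies.

\subsection{Hiding information}

Now drop robustness and consider the following game. At a date of his choice the buyer may name one price from $\{c_1,\dots,c_n\}$. From then on, the good is traded at that price in each period in which both agents agree. There is no other communication, and both observe all trades and transfers.

\begin{proposition}\label{silence}
In $\Gamma(n,k,\e)$ this game has a perfect Bayesian equilibrium with ex post budget balance, nonnegative payoffs in every period, and surplus at least $(1-1/k-O(\e))\FB$.
\end{proposition}

\citet{Lamba22} argues that public reports are the most permissive arrangement when the budget balances ex post and transfers are observable. His comparison concerns exact efficiency, and sets the public mechanism against one whose transfers reveal nothing beyond the history of trade. Proposition \ref{silence} shows that the conclusion does not extend to the second best. A price that reveals a little can outperform full disclosure by a factor close to $M-4$.

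\section{Conclusion}

The static guarantee of one half does not survive in repeated trade with public reports, voluntary participation and a balanced budget. In the worst case one may as well post a price. In the environments that show this, either a committed intermediary or confidentiality recovers essentially all of the surplus.

Three questions remain open. The first is whether confidential mechanisms guarantee a constant fraction in \emph{every} environment. Trade itself reveals information, and my argument does not cover a mediator who conceals everything else. The second is which restrictions on the processes restore a constant guarantee under public reports. My construction uses rare events with high stakes, and I do not claim that it describes typical markets. The third concerns an intermediary who can hold deposits, which make leaving costly and so weaken the constraints used here.

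\section{Appendix}

\subsection{Preliminary estimates}

Until the end of the proof of Lemma \ref{one}, the environment is $\Gamma(n,k,\e)$ with $\e$ small. The \emph{discounted probability} of a sequence of events $E_s$ is $(1-\delta)\sum_{s\ge0}\delta^s\Pr(E_s)$. The last reports in a history $h$ are denoted by $(v^\circ,c^\circ)$, with $(d,\hat d)$ for the null history.

Give every active type the weight $\pi=1$, and set
\[
\pi(z_2)=\pi(\hat z)=\e^4,\quad\pi(z_1)=\e^8,\quad\pi(d)=\e^{11},\quad\pi(\hat d)=\e^6,\quad\pi(o)=\pi(\hat o)=\e^{27}.
\]
Without trembles, a dormant buyer ever becomes active with probability at most $\e^{12}/\e$, and a dormant seller with probability at most $\e^8/\e^2$. To do better, $z_2$ and $\hat z$ need one shock of probability $\e^4$, and $z_1$ needs two. Types $o$ and $\hat o$ never become active. Allowing for trembles, an agent of weight $\pi$ is active $s$ periods later with probability $O(\pi(1+s\e^3))$. By independence,
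\begin{equation}\label{size}
\FB(h)=O\big(\pi(v^\circ)\pi(c^\circ)\big).
\end{equation}
The table of shocks shows that the successor of a type of weight $\pi$ has expected weight $O(\pi)$, and that
\begin{equation}\label{side}
\sum_{c\ne\hat d}g(c|\hat d)\pi(c)=O(\e^8),\qquad\sum_{v\ne z_2}f(v|z_1)\pi(v)=O(\e^{11}).
\end{equation}

For active $v$, let $Q(v|h)=\sum_{j=0}^nQ_j(v|h)$. Let $Y(v|h)$ be the expected discounted sum of $(1-\delta)(v_s-c_s)^+p_s$ from the current period on, given $h$ and $v$. An active buyer keeps his type until he is hit by an order, progress or a tremble. This happens within $s$ periods with probability $O(s\e^4)$. So the discounted probability that he has been hit and the seller is active is $O(\e\pi(c^\circ))$. Hence
\begin{equation}\label{Y1}
Y(v|h)\le\sum_{j=0}^n(v-c_j)^+Q_j(v|h)+O\big(\e\pi(c^\circ)\big).
\end{equation}

Suppose $c^\circ=\hat d$. The seller's first change of type is an innovation to $c_j$ with probability at most $\e^6\chi_j$. Any other way of being active requires a tremble, or a further change after an innovation. These have discounted probability $O(\e^7)$. Thus $Q_0(v|h)=O(\e^7)$, and $Q_j(v|h)\le\e^6\chi_j+O(\e^7)$ for $j\ge1$. Together with \eqref{sep} and \eqref{Y1}, this gives
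\begin{equation}\label{Y2}
Y(v|h)\le(v-c_j)Q_j(v|h)+\e^6\chi_j/k^2+O(\e^7)\qquad\text{for }v\in\{m_j,y_j\},\ c^\circ=\hat d.
\end{equation}

\subsection{Proof of Lemma \ref{account}}

Let $E_j$ be the event, at a given date, that the buyer's first change of type was an order to $m_j$, the seller's was an innovation to $c_j$, and neither has changed since. These first changes have probabilities $\e^{11}\psi_j(1-O(\e))$ and $\e^6\chi_j(1-O(\e))$. Conditional on them, their dates have means $O(\e^{-1})$ and $O(\e^{-2})$, so discounting costs a factor $1-O(\e)$. Later changes occur at rate $O(\e^4)$ and cost another such factor. Hence $E_j$ has discounted probability at least $\e^{17}\mu(1-O(\e))$. The events are disjoint and each carries the surplus $1/k$. This proves both lower bounds.

For the upper bound, note that no positive surplus arises while the types are $(d,\hat d)$. Consider the period following $h_t$. With probability $\e^{12}\psi_j$ the buyer receives the order $m_j$, and the continuation surplus is at most $Y(m_j|h_t)$. The other ways of leaving $(d,\hat d)$ are:
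\begin{itemize}
\item a tremble, with probability $O(\eta)$ and continuation surplus at most $O(1)$;
\item a lapse, with continuation surplus at most $O(\e^{27})$ by \eqref{size};
\item an innovation while the buyer stays dormant, with probability at most $\e^8$ and continuation surplus at most $O(\e^{11})$.
\end{itemize}
Together these contribute at most $O(\e^{19})$, and $\sum_t\Pr(h_t)\le1/\e$. Therefore
\[
W\le\e^{11}\sum_tw_t\sum_j\psi_jY(m_j|h_t)+O(\e^{18}).
\]
Substituting \eqref{Y2} gives the bound on $W$. Applying it to the efficient rule, with $q_t(j)\le1+O(\e)$, gives the upper bound on $\FB$.\qed

\subsection{Three kinds of deviation}

Assume \eqref{ICB}--\eqref{IR} and $\Pi(h)\ge-\e^{16}$. By \eqref{size},
\begin{equation}\label{res}
\sum_vf(v|h)U_B(v|h)+\sum_cg(c|h)U_S(c|h)\le W(h)+\e^{16}\le O\big(\pi(v^\circ)\pi(c^\circ)+\e^{16}\big).
\end{equation}
Every term on the left is nonnegative, so any of them may be dropped.

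\medskip\noindent\textbf{Understating for one period.} Let $v>v'$. In \eqref{ICB}, drop $U_B(v'|h)\ge0$ and the nonnegative flow term. Bound $\sum_uf(u|v')U_B(u|h,v',c)$ by \eqref{res}. This gives
\begin{equation}\label{waitB}
U_B(v|h)\ge\delta\sum_{c,u}g(c|h)f(u|v)U_B(u|h,v',c)-O\big(\pi(v')\pi(c^\circ)+\e^{16}\big).
\end{equation}
In the same way, for $c<c'$,
\begin{equation}\label{waitS}
U_S(c|h)\ge\delta\sum_{v,u}f(v|h)g(u|c)U_S(u|h,v,c')-O\big(\pi(v^\circ)\pi(c')+\e^{16}\big).
\end{equation}

\medskip\noindent\textbf{Overstating by a dormant type.} The transitions from $z_1$ and $z_2$ differ from those from $d$ only after progress. The transition from $\hat z$ differs from that from $\hat d$ only after a breakthrough. Each agent's inactive types differ numerically by at most $\eta$. So the incentive constraints of $d$ and $\hat d$, with \eqref{IR}, give
\begin{align}
U_B(z_1|h)&\le U_B(d|h)+\eta+\e^4\sum_cg(c|h)\,U_B(z_2|h,z_1,c),\label{run1}\\
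U_B(z_2|h)&\le U_B(d|h)+\eta+\e^4\sum_cg(c|h)\sum_j\varphi_jU_B(y_j|h,z_2,c),\label{run2}\\
U_S(\hat z|h)&\le U_S(\hat d|h)+\eta+\e^4\sum_vf(v|h)\,U_S(c_0|h,v,\hat z).\label{run3}
\end{align}
Wherever I use these inequalities, the dormant type has probability at least $1/2$ after $h$. Its utility is then $O(\pi(v^\circ)\pi(c^\circ)+\e^{16})$ by \eqref{res}.

\medskip\noindent\textbf{Imitating forever.} Let $v>v'$ be active. Drive two chains $v_s$ and $v_s'$, started at $v$ and $v'$, by the same shocks. Then $v_s\ge v_s'$ always, and $v_s-v_s'=v-v'$ until the first order, progress or tremble. Iterate \eqref{ICB} along the histories generated by the reports $v_s'$. Since $U$ is bounded,
\begin{equation}\label{copyB}
U_B(v|h)-U_B(v'|h)\ge\E\Big[(1-\delta)\sum_s\delta^s(v_s-v_s')p_s\Big]\ge(v-v')Q(v'|h)-O\big(\e\pi(c^\circ)\big).
\end{equation}
Let $P_j(h)\le1$ be the discounted probability of trade with cost $c_j$, given $h$ and current cost $c_j$. The cost $c_0$ changes only after a tremble. The same argument for the seller, with \eqref{IR}, therefore gives
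\begin{equation}\label{copyS}
U_S(c_0|h)\ge(c_j-c_0)P_j(h)-O(\e^{27}).
\end{equation}

\subsection{Proof of Lemma \ref{notice}}

Put $A_t(j)=\e^{-6}U_B(y_j|h_t)$ and $B_t(j)=\e^{-6}U_B(y_j|h_t'')$. Write $\bar A_t=\sum_j\varphi_jA_t(j)$ and $\bar B_t=\sum_j\varphi_jB_t(j)$.

\medskip\noindent\textbf{Step 1: rents and service rates.} By \eqref{copyB} with $v=y_j$ and $v'=m_j$, and by \eqref{IR},
\begin{equation}\label{Alow}
A_t(j)\ge(1-1/k)\chi_jq_t(j)-O(\e).
\end{equation}
For an upper bound, let $h\in\{h_t,h_t''\}$. Apply \eqref{ICB} to type $d$ reporting $y_j$, and apply \eqref{res} at the histories $(h,y_j,c)$:
\[
U_B(y_j|h)\le U_B(d|h)+y_n\,p(y_j|h)+Y(y_j|h)+\e^{16}.
\]
Here $U_B(d|h)=O(\e^{10})$. The seller is active in the current period with probability $O(\e^8)$. Let $p^{\rm in}$ be the part of $p(y_j|h)$ due to inactive sellers. Since $f(y_j|h)\ge\eta/N$, \eqref{res} gives
\[
-\e^{16}\le W(h)\le y_n-\e^3\,\frac\eta N\,(\eta^{-3}-y_n)\,p^{\rm in},
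\]
so $p^{\rm in}=O(\eta)$. Thus $p(y_j|h)=O(\e^8)$, and \eqref{Y2} yields
\[
U_B(y_j|h)\le Q_j(y_j|h)+\e^6\chi_j/k^2+O(\e^7).
\]
In particular $A_t(j)$ and $B_t(j)$ are $O(1)$, and
\begin{equation}\label{Bup}
B_t(j)\le\chi_j\big(r_t(j)+k^{-2}\big)+O(\e).
\end{equation}

\medskip\noindent\textbf{Step 2: an informed buyer can feign a lead.} Use \eqref{waitB} with $v=y_j$, first with $v'=z_1$ at $h_t$ and then with $v'=z_2$ at $h_t'$. Keep only the terms with $c=\hat d$ and $u=y_j$:
\begin{align*}
U_B(y_j|h_t)&\ge(1-O(\e^2))\,U_B(y_j|h_t')-O(\e^{14}),\\
U_B(y_j|h_t')&\ge(1-O(\e^2))\,U_B(y_j|h_t'')-O(\e^{10}).
\end{align*}
Hence
\begin{equation}\label{point}
B_t(j)\le A_t(j)+O(\e)\qquad\text{for every }j.
\end{equation}

\medskip\noindent\textbf{Step 3: a buyer with a lead can keep quiet.} Use \eqref{waitB} twice with $v'=d$:
\begin{align*}
U_B(z_1|h_t)&\ge(1-O(\e^2))\,\e^4\,U_B(z_2|h_{t+1})-O(\e^{16}),\\
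U_B(z_2|h_{t+1})&\ge(1-O(\e^2))\,\e^{10}\bar A_{t+2}-O(\e^{16}).
\end{align*}
So $U_B(z_1|h_t)\ge\e^{14}(\bar A_{t+2}-O(\e^2))$.

For the opposite direction, \eqref{res} gives
\[
\e^4U_B(z_2|h_t,z_1,c)=O\big(\e^8\pi(c)+\e^{16}\big),\qquad
\e^4\sum_j\varphi_jU_B(y_j|h_t',z_2,c)=O\big(\e^4\pi(c)+\e^{16}\big).
\]
Use these bounds and \eqref{side} for the terms with $c\ne\hat d$ in \eqref{run1} and \eqref{run2}. Since $U_B(d|h_t)=O(\e^{16})$ and $U_B(d|h_t')=O(\e^{14})$,
\[
U_B(z_1|h_t)\le\e^4U_B(z_2|h_t')+O(\e^{16}),\qquad U_B(z_2|h_t')\le\e^{10}\bar B_t+O(\e^{12}).
\]
So $U_B(z_1|h_t)\le\e^{14}(\bar B_t+O(\e^2))$, and therefore
\begin{equation}\label{avg}
\bar A_{t+2}\le\bar B_t+O(\e).
\end{equation}

\medskip\noindent\textbf{Step 4: rents cannot keep falling.} By \eqref{point} and \eqref{avg},
\[
\varphi_j\big(A_t(j)-B_t(j)\big)=\bar A_t-\bar B_t+\sum_{i\ne j}\varphi_i\big(B_t(i)-A_t(i)\big)\le\bar A_t-\bar A_{t+2}+O(\e).
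\]
The weights $w_t$ decrease and $0\le\bar A_t=O(1)$, so
\[
\sum_tw_t(\bar A_t-\bar A_{t+2})\le w_1\bar A_1+w_2\bar A_2=O(\e).
\]
Hence $\sum_tw_tA_t(j)\le\sum_tw_tB_t(j)+O(\e)$. Substitute \eqref{Alow} and \eqref{Bup}, and divide by $\chi_j$.\qed

\subsection{Proof of Lemma \ref{one}}

I bound $U_S(\hat z|h_t')$ from below and from above.

\medskip\noindent\textbf{Step 1: the value of posing as $c_j$.} Fix $j\ge1$ and let $H_0=(h_t'',y_j,\hat d)$. Let $H_s$ be the random history obtained from $H_0$ after $s$ more periods in which the buyer is truthful and the seller reports $\hat d$. Iterating \eqref{waitS} with $c=c_0$ and $c'=\hat d$, and then using \eqref{copyS},
\begin{align}
U_S(c_0|H_0)&\ge\delta^s(1-\eta)^s\,\E\,U_S(c_0|H_s)-O(s\e^6)\notag\\
&\ge(c_j-c_0)\,\delta^s\,\E P_j(H_s)-O\big((s+1)\e^6\big).\label{pose}
\end{align}
After $h_t''$, a truthful seller stays dormant for $s+1$ periods and then innovates to $c_j$ with probability at most $(1-\e^2)^s\e^8\chi_j$. An immediate innovation has probability $\e^8$, and all other routes to $c_j$ have discounted probability $O(\e^7)$. By the independence of the two chains,
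\[
r_t(j)\le\sum_{s\ge0}\e^2(1-\e^2)^s\,\delta^s\,\E P_j(H_s)+O(\e).
\]
Average \eqref{pose} with the weights $\e^2(1-\e^2)^s$, under which $s$ has mean $O(\e^{-2})$. This gives
\[
U_S(c_0|h_t'',y_j,\hat d)\ge(c_j-c_0)r_t(j)-O(\e).
\]

\medskip\noindent\textbf{Step 2: a seller with a prototype can keep quiet.} Use \eqref{waitS} twice with $c'=\hat d$:
\begin{align*}
U_S(\hat z|h_t')&\ge\delta\,\e^8\,U_S(c_0|h_t'')-O(\e^{14}),\\
U_S(c_0|h_t'')&\ge\delta(1-\eta)\,\e^4\sum_j\varphi_jU_S(c_0|h_t'',y_j,\hat d)-O(\e^{10}).
\end{align*}
With Step 1 and \eqref{sep},
\begin{equation}\label{demand}
U_S(\hat z|h_t')\ge\e^{12}\Big[\Big(1-\frac3k\Big)R\sum_jr_t(j)-O(\e)\Big].
\end{equation}

\medskip\noindent\textbf{Step 3: the budget allows only the monopoly profit.} Let $h^*=(h_t',z_2,\hat z)$, and write $Q^j=Q(y_j|h^*)$. With probability $\e^4\varphi_j$, progress takes the buyer to $y_j$. Orders and trembles have probability $O(\e^{12})$ and $O(\eta)$. Otherwise he becomes $d$ or $o$. By \eqref{size}, these remaining cases contribute at most $O(\e^{15})$ to $W(h^*)$. So \eqref{res} gives
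\[
\e^4U_S(c_0|h^*)\le\e^4\sum_j\varphi_j\big[Y(y_j|h^*)-U_B(y_j|h^*)\big]+O(\e^{15}).
\]
By \eqref{Y1}, \eqref{copyB} and \eqref{IR},
\[
Y(y_j|h^*)\le(y_j-c_0)Q^j+O(\e^5),\qquad U_B(y_j|h^*)\ge\sum_{i<j}(y_{i+1}-y_i)Q^i-O(\e^5).
\]
In the $\varphi$-weighted difference, the coefficient of $Q^j$ for $j<n$ is
\[
\varphi_j(y_j-c_0)-\Phi_{j+1}(y_{j+1}-y_j)=\Phi_j(y_j-c_0)-\Phi_{j+1}(y_{j+1}-c_0)=0.
\]
The coefficient of $Q^n$ is $R$. Moreover $Q^n$ is at most the discounted probability that a seller starting from $\hat z$ is active, which is at most $\e^4+O(\e^6)$. Hence
\begin{equation}\label{monop}
\e^4U_S(c_0|h^*)\le\e^8\big(R+O(\e)\big).
\end{equation}

\medskip\noindent\textbf{Step 4: advance payments cannot fill the gap.} Apply \eqref{run3} at $h_t'$, where $U_S(\hat d|h_t')=O(\e^{14})$. For $v\ne z_2$, \eqref{res} gives $\e^4U_S(c_0|h_t',v,\hat z)=O(\e^4\pi(v)+\e^{16})$. By \eqref{side}, these terms contribute $O(\e^{15})$ in total. The term $v=z_2$ has probability at most $\e^4+\eta$ and is bounded by \eqref{monop}. Thus
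\[
U_S(\hat z|h_t')\le\e^{12}\big(R+O(\e)\big).
\]
Comparing this with \eqref{demand} proves the lemma.\qed

\subsection{Proof of Theorem \ref{delta}}

Fix a target discount factor $\delta'\in(0,1)$, and let $\Gamma$ be any environment, with discount factor $\delta$. By Theorem \ref{main}, it suffices to construct environments $\Gamma_\zeta$ with discount factor $\delta'$ such that
\[
\limsup_{\zeta\to0}\frac{\SB(\Gamma_\zeta)}{\FB(\Gamma_\zeta)}\le2\,\frac{\SB(\Gamma)}{\FB(\Gamma)}.
\]

Choose $T$ so that the first $T$ periods yield at least half of $\FB(\Gamma)$, and put $\lambda_t=(\delta/\delta')^{t-1}$. For $t\le T$, create \emph{date-$t$ types} $b_t+\lambda_tv$ and $b_t+\lambda_tc$, for $v\in\mathcal V$ and $c\in\mathcal C$. Let $b_t\ge0$ grow so fast that all date-$t$ types lie below all date-$(t+1)$ types. Above them add a terminal value and a still higher terminal cost.

With probability $1-\zeta$, a date-$t$ type with $t<T$ moves to a date-$(t+1)$ type as in $\Gamma$, while date-$T$ and terminal types move to the terminal type. With probability $\zeta$ the next type is uniform. The priors mix those of $\Gamma$, placed on the date-$1$ types, with the uniform distribution in the same way. These chains are time-homogeneous, have full support, and satisfy stochastic dominance. Since $\delta'^{\,t-1}\lambda_t=\delta^{t-1}$,
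\[
\lim_{\zeta\to0}\frac{1-\delta}{1-\delta'}\,\FB(\Gamma_\zeta)\ge\frac12\FB(\Gamma).
\]

Take feasible pairs $\langle p^\zeta,U^\zeta\rangle$ within $\zeta$ of the second best. Suppose an agent's last report is a date-$(t-1)$ type, or $t=1$ and the history is null. Then each of that agent's date-$t$ types has probability bounded away from zero. By \eqref{IR} and \eqref{BB}, its utility is bounded uniformly in $\zeta$.

Call a history \emph{regular} if its period-$s$ reports are date-$s$ types for all $s$, and identify it with a history of $\Gamma$. Pass to a subsequence that attains the limit superior and along which
\[
p^\zeta\to p,\qquad\frac{1-\delta}{(1-\delta')\lambda_t}\,U^\zeta\to U
\]
at all regular histories of length $t-1<T$ and all date-$t$ types. Set $p=U=0$ after period $T$. I claim that $\langle p,U\rangle$ is feasible in $\Gamma$.

In \eqref{ICB} and \eqref{ICS} for two date-$t$ types, the uniform parts of their transitions cancel. The other agent's irregular reports have probability at most $\zeta$ and multiply bounded utilities. Since $\delta'\lambda_{t+1}/\lambda_t=\delta$, the rescaled constraints converge to those of $\Gamma$. For $t=T$ the continuation terms vanish in both environments. Condition \eqref{IR} is preserved in the limit.

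In the budget constraint, drop the nonnegative utilities of irregular types. Irregular paths contribute $O(\zeta)$ to surplus, and the terminal types generate no positive surplus. So the limit superior of the rescaled surplus at each regular history is at most $W(h)$, and $\Pi(h)\ge0$ follows. At the null history the same comparison gives
\[
\limsup\frac{1-\delta}{1-\delta'}\,\SB(\Gamma_\zeta)\le W\le\SB(\Gamma)
\]
along the subsequence, as required.\qed

\subsection{Proof of Proposition \ref{exante}}

In each period, trade if $v>c$. Upon trade, charge the buyer $\min\{v'\in\mathcal V:v'>c\}$ and pay the seller $\max\{c'\in\mathcal C:c'<v\}$. Truth is a dominant strategy within a period and yields a nonnegative payoff. The rule does not depend on history, so \eqref{ICB}--\eqref{IR} hold.

At $(m_j,c_j)$ the intermediary's profit equals the surplus $1/k$. At any other trading pair it is at least $-(v-c)$. By the proof of Lemma \ref{account}, the pairs $(m_j,c_j)$ carry surplus at least $nS(1-O(\e))$. Hence
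\[
\Pi\ge2nS(1-O(\e))-\FB\ge nS\big(1-1/k-O(\e)\big)>0.\eqno\qed
\]

\subsection{Proof of Corollary \ref{leak}}

Given a leak-proof profile, define $p$, $x_B$ and $x_S$ as the expected trade and transfers in each period, conditional on the types up to that period. This public mechanism has the same surplus. It has $x_B\ge x_S$, so $\Pi(h)\ge0$ for all $h$.

Fix $h$, $v$ and $v'$. A buyer who observes the seller's past types knows when $(h,v)$ has occurred. In that event alone he can either quit, or feed $v'$ instead of $v$ into his strategy for that period and his true types thereafter. Types are exogenous, so these deviations yield the same expected payoffs as leaving and misreporting once in the public mechanism. The event has positive probability, and neither deviation is profitable. This gives \eqref{ICB} and the buyer's part of \eqref{IR}. The seller is symmetric.\qed

\subsection{Proof of Proposition \ref{silence}}

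Once a price $x$ is named, no action affects future terms. Whatever the beliefs, it is then optimal for the buyer to agree exactly when $v_t>x$ and for the seller exactly when $c_t\le x$. Flow payoffs are nonnegative and the budget balances.

Before naming a price the buyer observes nothing about the seller. He therefore faces a discounted stopping problem with finitely many options in each period, which has an optimal strategy. Together these strategies form a perfect Bayesian equilibrium.

One strategy open to him is to name $c_j$ when he first becomes active, if he does so in window $j$. This earns $1/k$ on each event $E_j$ from the proof of Lemma \ref{account}, and never earns a negative amount. His equilibrium payoff, and hence total surplus, is at least $nS(1-O(\e))$. The upper bound on $\FB$ in Lemma \ref{account} completes the proof.\qed

\end{document}
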